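\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4}
\newcommand{\e}{\varepsilon}
\begin{document}

\title{Lagrangian points at second post-Newtonian order
and their one-loop quantum corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Earlier work based on the one-loop gravitational potential has predicted
millimeter displacements of the Earth-Moon Lagrangian points, while closed-form
results in general relativity stop at first post-Newtonian order. We go one
order further in the circular restricted three-body problem, for any mass ratio
of the primaries, and include the leading term in $\hbar$ for every pair of
bodies. First, we locate all five Lagrangian points in harmonic coordinates.
Second, we show that the leading quantum term does not deform the equilateral
triangle. In the Earth-Moon system the millimeter displacements are classical,
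the new relativistic terms are of order $10^{-14}$ m, and the quantum terms are
below $10^{-77}$ m. Third, we obtain the gauge-invariant redshift and libration
frequencies at $L_4$ and $L_5$. These points are linearly stable for
$27\nu<1-\frac{391}{54}\lambda-\frac{109897}{34992}\lambda^2-16\eta$, where
$\nu$ is the symmetric mass ratio, $\lambda=(GM\Omega/c^3)^{2/3}$, and $\eta$ is
the relative size of the quantum term in the potential.
\end{abstract}

\maketitle

\section{Introduction}

Whatever form quantum gravity takes at the Planck scale, its long-distance
effects can be computed by treating general relativity as an effective field
theory \cite{Donoghue}. At one loop, the scattering potential of two masses is
\cite{BDH}
\begin{equation}
V_Q(r)=-\frac{Gm_Am_B}{r}\left[1+\kappa_1\frac{G(m_A+m_B)}{c^2r}
+\kappa_2\frac{l_P^2}{r^2}\right],\qquad
\kappa_1=3,\quad \kappa_2=\frac{41}{10\pi},
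\tag{1.1}
\end{equation}
where $l_P^2=G\hbar/c^3$. Although both corrections come from loop diagrams, the
first is known to be part of the classical post-Newtonian (PN) interaction
\cite{classical}.

Battista and Esposito \cite{BE} applied Eq.~(1.1) to the circular restricted
three-body problem. Here two primaries $A$ and $B$, with masses $\alpha M$ and
$\beta M$ and $\alpha+\beta=1$, revolve at distance $l$ with angular velocity
$\Omega$, and a test body $P$ moves in their field. The parameters are
\begin{equation}
\nu=\alpha\beta,\qquad \Delta=\alpha-\beta,\qquad
\e=\frac{GM}{c^2l},\qquad \eta=\kappa_2\frac{l_P^2}{l^2}.
\tag{1.2}
\end{equation}
Battista, Dell'Agnello, Esposito and Simo \cite{BDES} solved the resulting
equations of fifth and ninth degree for the Earth-Moon system. They reported a
displacement of $L_4$ by $(8.79,-4)$ mm and displacements of the collinear
points by 2 to 9 mm. Their model omits the velocity-dependent and three-body
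terms of order $\e$, and it keeps the Newtonian value of $\Omega$. Later
versions start from the first post-Newtonian (1PN) Lagrangian, and still
attribute about a millimeter to quantum gravity \cite{later}.

On the classical side, the 1PN problem is well understood. Krefetz
\cite{Krefetz} located $L_4$ and $L_5$, and Douskos and Perdios \cite{DP} found
their range of stability. Yamada, Asada and Tsuchiya \cite{YA,YTA} treated three
finite masses. In the restricted case their stability condition is
\begin{equation}
27\nu<1-\tfrac{391}{54}\e .
\tag{1.3}
\end{equation}
Radiation reaction was studied in Ref.~\cite{Schnittman}. At 2PN order the
three-body Hamiltonian \cite{Schafer} and the metric of a binary \cite{BFP} are
known. The closest work at this order is by Ratkovi\'c, Prakash and Lattimer
\cite{RPL}, who studied Roche lobes and Lagrangian points numerically, with part
of the potential replaced by an approximation valid near one star. To our
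knowledge, neither the complete 2PN positions nor the 2PN frequencies and
stability boundary have been obtained before.

Section II gives the 2PN effective potential with its leading quantum
correction. Sections III and IV locate the noncollinear and collinear points,
and Sec.~V evaluates the results for the Earth-Moon system. Section VI derives
the libration frequencies and the next terms of Eq.~(1.3). Section VII contains
concluding remarks and open problems, and the Appendices supply the algebra.

\section{Effective potential at second post-Newtonian order}

We set $G=M=l=1$, so that $c^{-2}=\e$. The bodies are nonspinning point masses,
and only the conservative dynamics is considered. Our results are perturbative
expansions in which relative orders $\e^3$, $\e\eta$ and $\eta^2$ are dropped.
In corotating harmonic coordinates $(x,y,z)$ we place $A$ at $(-\beta,0,0)$ and
$B$ at $(\alpha,0,0)$, and we write $r=AP$, $s=BP$. Three results are taken from
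the literature.

(i) In the nonrotating frame the metric of the binary is \cite{BFP}
\begin{gather}
g_{00}=-e^{-2\e V}+8\e^3(\hat X+V_iV_i),\qquad
c\,g_{0i}=-4\e V_i-8\e^2\hat R_i,\notag\\
g_{ij}=e^{2\e V}\delta_{ij}+4\e^2\hat W_{ij},
\tag{2.1}
\end{gather}
with the potentials written out in Appendix A.

(ii) The leading quantum correction is the $\kappa_2$ term of Eq.~(1.1), for
each pair of bodies. The $\kappa_1$ term must not be added, because (i) already
contains the whole classical interaction. A connected three-body term at one
loop is proportional to $G^3\hbar$, and hence is of relative order $\e\eta$.

(iii) The binary rotates about the axis through $(x_c,0,0)$, where
\cite{Blanchet}
\begin{equation}
x_c=3\nu\Delta\e^2,\qquad
\Omega^2=1+(\nu-3)\e+\left(6+\tfrac{41}{4}\nu+\nu^2\right)\e^2+3\eta .
\tag{2.2}
\end{equation}
We have added the last term, which is the force between $A$ and $B$ that
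follows from (ii).

Let ${\bf k}=\Omega(-y,x-x_c,0)$. The metric has the helical Killing vector
$K=\partial_t+k_i\partial_i$, and the corotating Lagrangian of $P$ is
\begin{equation}
L=-\e^{-1}\left[Z-2\e A_i\dot x^i-\e g_{ij}\dot x^i\dot x^j\right]^{1/2},
\tag{2.3}
\end{equation}
with $Z=-g_{00}-2g_{0i}k_i/c-\e g_{ij}k_ik_j$ and $A_i=g_{ij}k_j+c\,g_{0i}$.
We write $Z=1-2\e W$ and include (ii) in $W$. The Lagrangian points are then the
critical points of
\begin{gather}
W=V-\e V^2+\tfrac23\e^2V^3+\tfrac12e^{2\e V}k^2-4\e V_ik_i+\e^2{\cal Y}
+\eta\left(\frac{\alpha}{r^3}+\frac{\beta}{s^3}\right),\notag\\
{\cal Y}\equiv4\hat X+4V_iV_i-8\hat R_ik_i+2\hat W_{ij}k_ik_j .
\tag{2.4}
\end{gather}

We use the abbreviations
\begin{gather}
U=\frac\alpha r+\frac\beta s,\qquad d=\frac1r-\frac1s,\qquad S=1+r+s,\notag\\
h=\tfrac12(r^2-s^2)=x-\tfrac12\Delta,\qquad \rho^2=\alpha r^2+\beta s^2-\nu .
\tag{2.5}
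\end{gather}
A bar denotes the exchange of $A$ and $B$, and $\Sigma F\equiv F+\bar F$. On
scalars the exchange acts as $\alpha\leftrightarrow\beta$, $r\leftrightarrow s$,
$(x,y)\to(-x,-y)$. In the plane $z=0$, where $y^2=r^2-(h+\frac12)^2$, Appendix A
reduces Eq.~(2.4) to
\begin{gather}
W=\alpha f(r)+\beta f(s)+\nu\left[-\tfrac12(1+3\eta)+\e w_1+\e^2w_2\right],
\tag{2.6}\\
f(r)=\frac1{r+\e}+\frac{(r+\e)^2}{2(1+\e)^3}
+\eta\left(\frac1{r^3}+\frac32r^2\right).
\tag{2.7}
\end{gather}
For $\eta=0$, $f$ is the corotating potential of a single Schwarzschild mass.
The interaction terms are
\begin{gather}
w_1=u_1+2(h+\Delta)d+d^2-U+\tfrac12(3+\rho^2),\qquad
u_1=\Sigma\left[\frac{3\beta-2-x}{2r}-\frac{\beta y^2}{2r^3}\right],
\tag{2.8}\\
w_2=\Sigma N+T_1+T_2+T_3+T_4+T_5,
\tag{2.9}
\end{gather}
where
\begin{align*}
N={}&\frac1r\left[-\tfrac52+\tfrac{11}2\beta-\tfrac58\beta^3
+\left(\tfrac32-4\beta+\tfrac74\beta^2\right)x-\tfrac{13}8\beta x^2
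+\tfrac32\beta y^2\right]-\tfrac{15}8xr\\
&+\frac{\beta y^2}{4r^3}\left(6-\beta^2-5\beta x\right)
+\frac{3\beta^3y^4}{8r^5}-\frac{1+\alpha}{3r^3}
-\frac{2\beta(1+r-s)}{r}-\alpha D,\\
D={}&\frac{2s(s-1)}{r^2}-\frac{2(s-1)^2(s+1)}{r^3}+\frac1{2s}
+\frac{(r^2+s^2-1)^2}{8r^2s^3},\\
T_1={}&(\rho^2-2U)u_1,\qquad T_2=(\rho^2+3-U)U,\qquad
T_3=\left(\tfrac{41}8+\tfrac\nu2\right)\rho^2-3\Delta\,x-2,\\
T_4={}&[4(\nu-1)x+6h]d+\frac{4h^2}{r^2s^2}
+d^2\left[3\nu-\rho^2-\frac23\Sigma\frac{1+\alpha}{r}\right],\\
T_5={}&\frac4S\left[h^2+\frac74+\frac1r+\frac1s
-y^2\left(\frac4{rs}+\frac1{r^3}+\frac1{s^3}\right)
-\frac{y^2}{S}\left(1+\frac1{r^2}+\frac1{s^2}\right)\right].
\end{align*}
Off the plane the same formulas hold with $y^2=r^2-(h+\frac12)^2-z^2$, provided
one adds to Eq.~(2.6) the term
\begin{equation}
-\frac{z^2}{2}\left[\Omega^2e^{2\e V}-\e^2\,\Sigma\frac{\alpha^2}{r^2}\right].
\tag{2.10}
\end{equation}
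In particular, $W$ is even in $y$ and in $z$.

\section{Noncollinear libration points}

In each half of the orbital plane we can use $r$ and $s$ as coordinates. Because
of the factor $\nu$ in Eq.~(2.6), the equations $W_r=W_s=0$ can be divided by
$\alpha$ and $\beta$, respectively:
\begin{equation}
f'(r)+\beta\left(\e w_{1,r}+\e^2w_{2,r}\right)=0,\qquad
f'(s)+\alpha\left(\e w_{1,s}+\e^2w_{2,s}\right)=0 .
\tag{3.1}
\end{equation}
At $r=1$ one has
\begin{equation}
f'=0,\quad f''=\frac{3}{(1+\e)^3}+15\eta,\quad
f'''=-\frac{6}{(1+\e)^4}+O(\eta),\quad f''''=\frac{24}{(1+\e)^5}+O(\eta).
\tag{3.2}
\end{equation}
For $\e=\eta=0$ the system (3.1) is solved by $r=s=1$, and its Jacobian matrix
is three times the identity for every $\beta\in[0,1]$. The implicit function
theorem gives a unique nearby solution, whose expansion is uniform in the mass
ratio.

Since $f'(1)=0$ for every $\eta$, this solution has no term of order $\eta$.
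Thus \emph{the leading quantum correction leaves the triangle equilateral}. This
is an instance of the classical fact that Lagrange's solution survives any
change of the force law that is common to all pairs \cite{Routh}. At fixed
$\Omega$, Eq.~(2.2) shows that $\eta$ multiplies all three sides by $1+\eta$.

We now put $r=1+\e r_1+\e^2r_2$ and $s=1+\e s_1+\e^2s_2$, with $s_n=\bar r_n$.
Equations (3.1) and (3.2) give
\begin{equation}
3r_1=-\beta w_{1,r},\qquad
3r_2=9r_1+3r_1^2-\beta\left(w_{2,r}+w_{1,rr}r_1+w_{1,rs}s_1\right),
\tag{3.3}
\end{equation}
with derivatives taken at $r=s=1$. By Appendix B,
$w_{1,r}=\frac34+\frac98\beta$, and the last parenthesis equals
$\frac{97}8-\frac{585}{32}\beta+\frac{81}{32}\beta^2-\frac{63}{128}\beta^3$.
Hence
\begin{equation}
\boxed{\;r=1-\frac{\beta(2+3\beta)}{8}\,\e
-\beta\left(\frac{115}{24}-\frac{161}{32}\beta+\frac{21}{32}\beta^2
-\frac{39}{128}\beta^3\right)\e^2\;}
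\tag{3.4}
\end{equation}
and $s$ follows on replacing $\beta$ with $\alpha$. Relative to the center of
mass, the coordinates of $L_4$ and $L_5$ are therefore
\begin{align}
x-x_c&=\frac\Delta2\left[1+\frac54\e
-\left(\frac16+\frac{45}8\nu\right)\e^2\right],\tag{3.5}\\
y&=\pm\frac{\sqrt3}2\left[1-\frac{5-6\nu}{12}\e
-\left(\frac7{24}+\frac{43}8\nu-\frac38\nu^2\right)\e^2\right].\tag{3.6}
\end{align}
The terms of order $\e$ are those of Refs.~\cite{Krefetz,YA}.

For $\eta=0$, the displacement (3.4) changes the value of $W$ by
$-\frac32(\alpha r_1^2+\beta s_1^2)\e^2$. With the values in Appendix B we find
at $L_4$
\begin{equation}
Z=1-(3-\nu)\e+\left(3-\tfrac14\nu+\nu^2\right)\e^2
-\left(3+\tfrac{21}4\nu-\nu^2-\nu^3\right)\e^3 .
\tag{3.7}
\end{equation}
Now $\sqrt Z$ is the rate of a clock at rest at $L_4$, the analogue of
Detweiler's redshift variable for a binary \cite{Detweiler}. It becomes gauge
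invariant when expressed through $\lambda=(GM\Omega/c^3)^{2/3}$. Inverting
Eq.~(2.2), we obtain
\begin{gather}
\e=\lambda+\left(1-\tfrac13\nu\right)\lambda^2
+\left(1-\tfrac{65}{12}\nu\right)\lambda^3,\tag{3.8}\\
Z=1-(3-\nu)\lambda+\left(\tfrac74\nu+\tfrac23\nu^2\right)\lambda^2
+\left(\tfrac{19}2\nu-\tfrac94\nu^2+\tfrac13\nu^3\right)\lambda^3 .\tag{3.9}
\end{gather}
For $\nu=0$ this is the Schwarzschild value $1-3\lambda$.

\section{Collinear libration points}

On the $x$ axis $W_y=W_z=0$ by symmetry. Between the primaries, where $L_1$
lies, $r+s=1$ and $1/(rs)=1/r+1/s$. Beyond $B$, where $L_2$ lies, $r-s=1$ and
$1/(rs)=1/s-1/r$. We label these cases by $\tau=0$ and $\tau=1$. The point $L_3$
follows from $L_2$ by exchanging the primaries.

In both cases $x=r-\beta$, and Eqs.~(2.8) and (2.9) can be split into partial
fractions. Up to a constant, $W=W_0+\e W_1+\e^2W_2+\eta W_Q$, with
\begin{align}
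W_0={}&\tfrac12x^2+U,\qquad W_Q=\tfrac32x^2+\Sigma\frac{\alpha}{r^3},\tag{4.1}\\
W_1={}&\frac{\nu-3}2x^2
+\Sigma\left[\alpha r-\frac{\alpha^2}{r^2}-\frac{\nu(3+\beta)}r\right]
+\frac{4\tau\nu}r,\tag{4.2}\\
W_2={}&\left(3+\tfrac{19}8\nu+\tfrac12\nu^2\right)x^2-\tfrac52\nu\Delta\,x
\notag\\
&+\Sigma\left[\frac{\alpha^3}{r^3}+\frac{\nu(4-3\beta-\beta^2)}{r^2}
+\frac{\nu\left(\frac{11}2-2\beta+2\beta^2+\beta^3\right)}r-3\alpha r\right]
\notag\\
&+\tau\nu\left[\frac2{r^2}-\frac{10\alpha+4\beta^2}r-\frac{6\beta}s
+\frac{11}4x^2-\alpha x\right].\tag{4.3}
\end{align}
Let $x_0$ be the Newtonian position, i.e., the root of Euler's quintic $W_0'=0$
in the given interval. Since $W_0''=1+2\alpha/r^3+2\beta/s^3>0$, there is a
unique nearby equilibrium $x=x_0+\e x_1+\e^2x_2+\eta x_Q$, where
\begin{equation}
x_1=-\frac{W_1'}{W_0''},\qquad
x_2=-\frac{W_2'+x_1W_1''+\frac12x_1^2W_0'''}{W_0''},\qquad
x_Q=-\frac{W_Q'}{W_0''},
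\tag{4.4}
\end{equation}
all evaluated at $x_0$. Each correction is thus an explicit rational function of
$x_0$ and $\beta$, and no equation of higher degree has to be solved. The
Newtonian collinear points have a simple positive characteristic exponent
\cite{Szebehely}, so they remain unstable for small $\e$ and $\eta$.

\section{Departure from the equilateral triangle in the Earth-Moon system}

We take $\beta=0.0121506$, $l=3.844\times10^8$ m and
$GM=4.03503\times10^{14}\ {\rm m^3\,s^{-2}}$. Then
\begin{equation}
\e l=4.49\ {\rm mm},\qquad \e^2l=5.24\times10^{-14}\ {\rm m},\qquad
\eta l=8.87\times10^{-79}\ {\rm m}.
\tag{5.1}
\end{equation}
Substitution into Eqs.~(3.5), (3.6) and (4.4) gives the following corrections at
fixed $l$.
\begin{center}
\begin{tabular}{lcccc}
\hline
 & Newtonian value$/l$ & 1PN (mm) & 2PN (m) & order $\hbar$ (m)\\
\hline
$L_1$: $r$ & 0.84907 & $+0.19$ & $+7.4\times10^{-15}$ & $-5.3\times10^{-78}$\\
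$L_2$: $r$ & 1.16783 & $-0.32$ & $-7.9\times10^{-15}$ & $+5.3\times10^{-78}$\\
$L_3$: $r$ & 0.99291 & $-0.04$ & $-3.2\times10^{-15}$ & $+1.1\times10^{-80}$\\
$L_4$: $x-x_c$ & 0.48785 & $+2.74$ & $-6.0\times10^{-15}$ & $0$\\
$L_4$: $y$ & 0.86603 & $-1.60$ & $-1.6\times10^{-14}$ & $0$\\
\hline
\end{tabular}
\end{center}
The 1PN column agrees to $0.01$ mm with the general-relativistic values in the
second paper of Ref.~\cite{later}.

The origin of the larger figures in Ref.~\cite{BDES} can now be identified. The
quintic solved there is $r^3=1+2\kappa_1\alpha\e/r+3\eta/r^2$. To first order it
gives $r=1+2\alpha\e+\eta$, and similarly $s=1+2\beta\e+\eta$. The two sides
therefore grow by $8.87$ mm and $0.11$ mm. This corresponds to $\delta x=8.8$ mm
and $\delta y=+5.2$ mm, as in Ref.~\cite{BE}, rather than $\delta y=-4$ mm.
These displacements survive the limit $\hbar\to0$, in which they must be
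replaced by the complete classical result (3.4). The remaining term $\eta$
cancels once $\Omega$ is corrected as in Eq.~(2.2).

Laser ranging at the millimeter level could thus be sensitive to the 1PN terms
only. Even that would require a model of light propagation and of the much
larger solar perturbation.

\section{Periodic orbits about $L_4$ and $L_5$ and the boundary of stability}

Let $\gamma_{ij}=g_{ij}+\e A_iA_j/Z$. The bracket in Eq.~(2.3) equals
$Z(1-\e A_i\dot x^i/Z)^2-\e\gamma_{ij}\dot x^i\dot x^j$. Expanding about a
critical point of $Z$, we find the variational equations
\begin{equation}
\gamma_{ij}\ddot\xi^j+(\partial_jA_i-\partial_iA_j)\dot\xi^j-W_{ij}\xi^j=0,
\qquad W_{ij}\equiv\partial_i\partial_jW .
\tag{6.1}
\end{equation}
The vertical motion decouples, with $\omega_z^2=-W_{zz}/\gamma_{zz}$. The planar
frequencies obey
\begin{equation}
\omega^4-\sigma_1\omega^2+\sigma_2=0,\qquad
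\sigma_1=\frac{{\cal F}^2}{\det\gamma}-{\cal T},\qquad
\sigma_2=\frac{\det W_{ij}}{\det\gamma},
\tag{6.2}
\end{equation}
where ${\cal F}=\partial_xA_y-\partial_yA_x$ and ${\cal T}=\gamma^{ij}W_{ij}$.
Traces and determinants refer to the $(x,y)$ block. We evaluate these quantities
at $L_4$; those at $L_5$ are the same.

We begin with $\gamma$. Equation (3.4) and Appendix A give $V=1+O(\e^2)$,
$V_i=O(\e)$ and, to leading order,
\begin{equation}
\hat W_{xx}=-\tfrac3{16}-\tfrac98\nu,\quad
\hat W_{yy}=-\tfrac1{16}+\tfrac{23}{24}\nu,\quad
\hat W_{xy}=\tfrac{\sqrt3}{16}\Delta,\quad
\hat W_{zz}=-\tfrac14+\tfrac16\nu .
\tag{6.3}
\end{equation}
The matrix $\gamma$ is a rank-one modification of the spatial metric $g$, and
$Z+\e A\cdot g^{-1}A=e^{-2\e V}+O(\e^3)$. Therefore
\begin{align}
\gamma^{ij}&=e^{-2\e}\delta_{ij}-4\e^2\hat W_{ij}-\e e^{2\e}k_ik_j,\tag{6.4}\\
\ln\det\gamma&=2\e+4\e^2(\hat W_{xx}+\hat W_{yy})-\ln Z
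=(5-\nu)\e+\left(\tfrac12-\tfrac{41}{12}\nu-\tfrac12\nu^2\right)\e^2.\tag{6.5}
\end{align}

Next we need the Hessian at the displaced point. Its components are
\begin{align*}
W_{rr}&=\alpha f''(r)+\nu\left[\e w_{1,rr}
+\e^2(w_{2,rr}+w_{1,rrr}r_1+w_{1,rrs}s_1)\right],\\
W_{rs}&=\nu\left[\e w_{1,rs}+\e^2(w_{2,rs}+w_{1,rrs}r_1+w_{1,rss}s_1)\right],
\end{align*}
and $W_{ss}=\bar W_{rr}$. From Eq.~(3.2) and Appendix B,
\begin{align}
\frac{W_{rr}}{3\alpha}&=1+5\eta-\left(3-\tfrac12\beta+\tfrac34\beta^2\right)\e
+\left(6+\tfrac{637}{72}\beta-\tfrac{63}8\beta^2+\tfrac18\beta^3
+\tfrac34\beta^4\right)\e^2,\notag\\
W_{rs}&=\tfrac32\nu\e+\nu\left(\tfrac{275}{48}+\tfrac{33}8\nu\right)\e^2 .
\tag{6.6}
\end{align}
If $\theta$ is the angle $APB$, then
$\det W_{ij}=(W_{rr}W_{ss}-W_{rs}^2)\sin^2\theta$, and
$\cos\theta=\frac12(r+s-1)-\frac32r_1s_1\e^2$. The two factors are given by
\begin{align}
\ln\frac{W_{rr}W_{ss}-W_{rs}^2}{9\nu}&=10\eta
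-\left(\tfrac{25}4-\tfrac32\nu\right)\e
+\left(\tfrac{1171}{288}+\tfrac{135}8\nu+\tfrac{15}{16}\nu^2\right)\e^2,\notag\\
\ln\left(\tfrac43\sin^2\theta\right)&=\left(\tfrac5{12}-\tfrac12\nu\right)\e
-\left(\tfrac{41}{288}-\tfrac{169}{24}\nu+\tfrac7{16}\nu^2\right)\e^2 .
\tag{6.7}
\end{align}
Together with Eqs.~(2.2) and (6.5), they yield
\begin{equation}
\ln\frac{4\sigma_2}{27\nu\Omega^4}
=4\eta-\tfrac{29}6\e+\left(\tfrac{61}{144}+\tfrac56\nu\right)\e^2 .
\tag{6.8}
\end{equation}

For the trace we contract Eq.~(6.4) with $\nabla r$ and $\nabla s$. Using
${\bf k}\cdot\nabla r=-\Omega\beta y/r$ and
${\bf k}\cdot\nabla s=\Omega\alpha y/s$, valid up to $O(\e^2)$, we get
\begin{align*}
\gamma^{rr}&=1-\left(2+\tfrac34\beta^2\right)\e
+\left(2-\beta+\tfrac{25}8\beta^2-\tfrac{15}8\beta^3
+\tfrac{15}{16}\beta^4\right)\e^2,\\
\gamma^{rs}&=\tfrac12-\left(\tfrac{21}{16}-\tfrac98\nu\right)\e+O(\e^2),
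\end{align*}
and hence
\begin{equation}
{\cal T}=\Sigma\,\gamma^{rr}W_{rr}+2\gamma^{rs}W_{rs}
=3+15\eta-15\e+\left(42+\tfrac{161}4\nu\right)\e^2 .
\tag{6.9}
\end{equation}
Appendix C gives ${\cal F}=2\Omega[1+(1-\nu)\e+\frac14\nu\e^2]$, so that
\begin{equation}
\frac{{\cal F}^2}{\det\gamma}=4+12\eta-24\e+\left(72+\tfrac{230}3\nu\right)\e^2 .
\tag{6.10}
\end{equation}

Last, since $W_r=W_s=0$, $W_{zz}$ comes only from the term (2.10) and from the
explicit $y^2$ in $w_1$ and $w_2$. We have
$\partial w_1/\partial y^2=-\frac12\Sigma\beta/r^3$, while $\Sigma N$, $T_1$ and
$T_5$ give
$\partial w_2/\partial y^2=\frac{63-55\nu}{16}+\frac{1+\nu}2-\frac{28}3$. Thus
\begin{equation}
\omega_z^2=\frac{\Omega^2e^{2\e}-(1-2\nu)\e^2-\nu\e
-\nu\left(\frac{35}3+\nu\right)\e^2}{e^{2\e}+4\e^2\hat W_{zz}}
=1+3\eta-3\e+\left(6+\tfrac{23}{12}\nu\right)\e^2 .
\tag{6.11}
\end{equation}

The Einstein equations provide a test of this calculation. In vacuum, a Killing
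vector satisfies $\Box(K^\mu K_\mu)=2\nabla_\mu K_\sigma\nabla^\mu K^\sigma$. At
a critical point of its norm, this identity reads
\begin{equation}
{\cal T}-\omega_z^2=\frac{{\cal F}^2}{2\det\gamma}\qquad(\eta=0).
\tag{6.12}
\end{equation}
We have not used it above. By Eqs.~(6.9)--(6.11), both sides equal
$2-12\e+(36+\frac{115}3\nu)\e^2$. The test involves the new term of Eq.~(3.4),
which enters ${\cal T}$ through $f''(r)$.

We finally eliminate $\e$ by means of Eq.~(3.8), and arrive at
\begin{align}
\sigma_1/\Omega^2&=1-(6+\nu)\lambda
+\left(\tfrac{181}6\nu+\tfrac13\nu^2\right)\lambda^2-6\eta,\tag{6.13}\\
\sigma_2/\Omega^4&=\tfrac{27}4\nu\left[1-\tfrac{29}6\lambda
+\left(\tfrac{349}{48}+\tfrac{22}9\nu\right)\lambda^2+4\eta\right],\tag{6.14}\\
\omega_z^2/\Omega^2&=1-\nu\lambda-\tfrac13\nu(37-\nu)\lambda^2 .\tag{6.15}
\end{align}
These relations involve only frequencies measured along $K$, so they hold in
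every coordinate system adapted to the helical symmetry. For $\nu=\eta=0$ they
reproduce the Schwarzschild epicyclic frequencies
$\omega^2=\Omega^2(1-6\lambda)$ and $\omega_z=\Omega$.

For small $\lambda$ and $\eta$, the quantities $\sigma_1$, $\sigma_2$ and
$\omega_z^2$ are positive. If $\sigma_1^2>4\sigma_2$, Eq.~(6.1) has two families
of elliptic periodic orbits in the plane, with frequencies $\omega_+>\omega_-$,
and the equilibrium is linearly stable. If $\sigma_1^2<4\sigma_2$, it is
unstable. The ratio $j=\omega_+/\omega_-$ satisfies
$\sigma_1^2/\sigma_2=(j+1/j)^2$, i.e.,
\begin{equation}
\ln\frac{27\nu(1+j^2)^2}{4j^2}=-\left(\tfrac{43}6+2\nu\right)\lambda
-\left(\tfrac{4549}{144}-\tfrac{413}9\nu+\tfrac13\nu^2\right)\lambda^2-16\eta .
\tag{6.16}
\end{equation}
This equation locates the resonances between the two families, and for $j=1$ it
gives the boundary of stability. Iterating twice from $\nu=1/27$, we find that
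$L_4$ and $L_5$ are linearly stable for
\begin{equation}
\boxed{\;27\nu<1-\frac{391}{54}\lambda-\frac{109897}{34992}\lambda^2-16\eta\;}
\tag{6.17}
\end{equation}
and unstable when the inequality is reversed. The term linear in $\lambda$
agrees with Eq.~(1.3). The term in $\eta$ agrees with Routh's criterion
$3\nu<(3-n)^2/(1+n)^2$ for a force $r^{-n}$ \cite{Routh}, taken at the local
exponent $n=2+6\eta$. At a given orbital frequency, both the 2PN term and the
quantum term narrow the stable range.

\section{Concluding remarks and open problems}

Our contribution is the 2PN order of the positions, Eqs.~(3.4)--(3.6) and (4.4),
of the redshift (3.9), of the frequencies (6.13)--(6.15) and of the stability
boundary (6.17), together with a consistent leading correction in $\hbar$. Two
limitations should be kept in mind.

(i) The positions refer to harmonic coordinates and are not themselves ranging
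observables. The coordinate-independent results are Eq.~(3.9) and
Eqs.~(6.13)--(6.17). The 2PN terms are negligible in the solar system, but at
$\lambda=0.05$, as in a close compact binary, they lower the critical $\nu$ by
about one percent.

(ii) The terms in $\eta$ rest on the potential (1.1), and hold for any value of
$\kappa_2$ common to all pairs. They are singled out by their dependence on
$\hbar$, and are far smaller than the classical terms we have neglected.

In this expansion, a quantum departure from the equilateral shape can first
occur at order $\e\eta$. Its evaluation requires the one-loop three-body
interaction and remains open. It also remains to extend Eq.~(6.17) to three
finite masses, and to combine it with radiation reaction \cite{Schnittman} in
order to follow a body at $L_4$ through the resonances (6.16).

\appendix

\section{Potentials of a circular binary}

The potentials in Eq.~(2.1) are defined in Ref.~\cite{BFP} by
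$\Box V=-4\pi\sigma$, $\Box V_i=-4\pi\sigma_i$ and, to the order needed,
\begin{align*}
\nabla^2\hat W_{ij}&=-4\pi(\sigma_{ij}-\delta_{ij}\sigma_{kk})
-\partial_iV\partial_jV,\\
\nabla^2\hat R_i&=-4\pi(V\sigma_i-V_i\sigma)-2\partial_kV\partial_iV_k
-\tfrac32\partial_tV\partial_iV,\\
\nabla^2\hat X&=-4\pi V\sigma_{ii}+2V_i\partial_t\partial_iV+V\partial_t^2V
+\tfrac32(\partial_tV)^2-2\partial_iV_j\partial_jV_i
+\hat W_{ij}\partial_i\partial_jV .
\end{align*}
The point sources, treated by Hadamard regularization, are
$\sigma=\Sigma\tilde\mu_A\delta_A$, $\sigma_i=\Sigma\mu_Av_A^i\delta_A$ and
$\sigma_{ij}=\Sigma\mu_Av_A^iv_A^j\delta_A$. Up to $O(\e^2)$, the velocities are
${\bf v}_A=(0,-\beta\Omega,0)$ and ${\bf v}_B=(0,\alpha\Omega,0)$. Equations
(3.3) and (4.8) of Ref.~\cite{BFP} then give
\[
\mu_A=\alpha+\nu\e\left(\tfrac12\beta-1\right),\qquad
\tilde\mu_A=\alpha+\nu\e\left(\tfrac32\beta-1\right)
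+\nu\e^2\left(\tfrac32-\tfrac52\beta-\tfrac58\beta^3\right).
\]

The even part of the retardation expansion is
\[
V=\Sigma\left[\frac{\tilde\mu_A}r+\frac\e2\tilde\mu_A\partial_t^2r
+\frac{\e^2}{24}\alpha\,\partial_t^4r^3\right],\qquad
V_i=\Sigma\left[\frac{\mu_Av_A^i}r+\frac\e2\alpha\,\partial_t^2(v_A^ir)\right].
\]
On scalars $\partial_t=-{\bf k}\cdot\nabla$. We find
$V=U+\nu(\e u_1+\e^2u_2)$, with $u_1$ as in Eq.~(2.8) and
\begin{align}
u_2=\Sigma\Big[&\frac{12-20\beta-5\beta^3}{8r}
+\frac{6-\beta^2}4\Big(\frac xr+\frac{\beta y^2}{r^3}\Big)
+\frac{3\beta^3y^4}{8r^5}\notag\\
&+\frac{3\beta^2xy^2}{4r^3}+\frac{\beta(3x^2-4y^2)}{8r}+\frac{xr}8\Big].
\tag{A1}
\end{align}
Similarly,
\begin{gather}
V_x=\e\Omega\nu y\left(\frac\beta r+\frac\alpha s\right),\qquad
V_y=\Omega\nu\left[-d+\e(J-\bar J)\right],\notag\\
J=\frac r2+\frac{\beta(2-\beta+x)}{2r}+\frac{\beta^2y^2}{2r^3},\tag{A2}
\end{gather}
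so that $V_ik_i=\Omega^2\nu[-xd+\e\Sigma(xJ-\beta y^2/r)]$.

The quadratic sources are integrated by means of $\nabla^2\ln r=1/r^2$ and
$\nabla^2\ln S=1/(rs)$. Let ${\bf n}=\nabla r$, ${\bf n}'=\nabla s$ and
${\bf e}=(1,0,0)$. The required derivatives with respect to the positions of the
primaries are given by Eqs.~(5.12) of Ref.~\cite{BFP}:
\begin{align*}
G_{ij}&\equiv\partial_{Ai}\partial_{Bj}\ln S
=\frac{e_ie_j-\delta_{ij}}S+\frac{(e_i+n_i)(e_j-n'_j)}{S^2},\\
E&\equiv\partial_{Ay}^2\ln S
=\frac1S\left(1+\frac1r-\frac{y^2}{r^3}\right)-\frac{y^2}{r^2S^2}.
\end{align*}
One obtains
\begin{align}
\hat W_{ij}={}&\Sigma\left[\frac\alpha r(v_A^iv_A^j-\delta_{ij}v_A^2)
-\frac{\alpha^2}{4r^2}(\delta_{ij}-n_in_j)\right]-\nu(G_{ij}+G_{ji}),\tag{A3}\\
\hat R_i={}&\Sigma\left[\frac\nu r(v_A^i-v_B^i)
-\frac{\alpha^2}{8r^2}(\delta_{ij}-n_in_j)v_A^j\right]\notag\\
&+\frac\nu2\left[(3v_A^k-4v_B^k)G_{ki}+(3v_B^k-4v_A^k)G_{ik}\right],\tag{A4}\\
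\hat X={}&\nu^2G_{yy}+\Sigma\Big[\nu E-\frac{\nu\Delta}r
-\frac{\nu\beta(1+r-s)}{2r}-\frac{\nu\alpha(x+\beta)}{2r^2}
-\frac{\nu^2(r^2-y^2)}{8r^4}\notag\\
&\qquad+\frac{\alpha^3}{12r^3}
-\nu\alpha\Big(\frac1{8s}+\frac{K_1}{16}+H_1\Big)\Big].\tag{A5}
\end{align}
The last line is the cubic term of Ref.~\cite{BFP}, in which
\[
K_1=\frac{(r^2+s^2-1)^2}{2r^2s^3},\qquad
H_1=\frac{(s-1)(3s+1)}{4r^2}-\frac{(s-1)^2(s+1)}{2r^3}-\frac14 .
\]
These functions solve
$\nabla^2K_1=2\,\partial_i\partial_j\ln r\,\partial_i\partial_js^{-1}$ and
$\nabla^2H_1=2G_{ij}\partial_i\partial_jr^{-1}$, as one can verify from
\[
\nabla^2(r^as^b)=(a+b+1)(ar^{a-2}s^b+br^as^{b-2})-ab\,r^{a-2}s^{b-2}.
\]

Put ${\bf k}_A={\bf k}-{\bf v}_A$ and ${\bf k}_B={\bf k}-{\bf v}_B$. The terms
of ${\cal Y}$ that contain $E$ or $G_{ij}$ combine into
$4\nu[\Sigma E+G_{ij}(3k_A^ik_B^j-4k_B^ik_A^j)]$. This equals $\nu T_5$, because
\[
G_{ij}k_A^ik_B^j=\frac{1-4h^2}{4S}+\frac{y^2}{S^2},\qquad
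G_{ij}k_B^ik_A^j=G_{ij}k_A^ik_B^j+\frac{y^2}{rsS}.
\]
Adding the other terms, with $D=2(x+\beta)/r^2+1/(2s)+K_1/4+4H_1$, we have
\begin{align}
{\cal Y}={}&\nu T_5+4\nu^2d^2+8\nu xd
+\Sigma\Big[\frac{\alpha^3}{3r^3}-\frac{\alpha^2}2\Big(1-\frac{z^2}{r^2}\Big)
\notag\\
&\qquad-\frac{2\nu}r\big(\beta y^2+2\Delta+\beta(1+r-s)\big)-\nu\alpha D\Big].
\tag{A6}
\end{align}
We insert Eqs.~(A1), (A2), (A6) and $k^2=\Omega^2(\rho^2-z^2-2x_cx)$ into
Eq.~(2.4). The factor $\nu$ is extracted by means of $\alpha^2=\alpha-\nu$,
$\alpha^3=\alpha-\nu(1+\alpha)$ and
\begin{gather*}
U^2=\Sigma\frac\alpha{r^2}-\nu d^2,\qquad
U^3=\Sigma\frac\alpha{r^3}-\nu d^2\,\Sigma\frac{1+\alpha}r,\\
(\rho^2+\nu)U=\Sigma\,\alpha r-2\nu hd,\qquad
(\rho^2+\nu)\,\Sigma\frac\alpha{r^2}=1+\frac{4\nu h^2}{r^2s^2}.
\end{gather*}
The result is Eqs.~(2.6)--(2.10).

\section{Derivatives at the equilateral point}

Here $z=0$, and $h$ and $y^2$ are functions of $r$ and $s$. On substituting
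$x=h+\frac12-\beta$, the function $N$ becomes
\begin{align*}
N={}&\left(-\tfrac74+\tfrac{51}{32}\beta+\tfrac{13}2\beta^2-4\beta^3\right)\frac1r
+\left(\tfrac32-\tfrac{45}8\beta+5\beta^2\right)\frac hr
-\frac{13\beta h^2}{8r}+\frac{3\beta y^2}{2r}\\
&-\tfrac{15}8\left(h+\tfrac12-\beta\right)r
+\left(\tfrac32\beta-\tfrac58\beta^2+\beta^3\right)\frac{y^2}{r^3}
-\frac{5\beta^2hy^2}{4r^3}+\frac{3\beta^3y^4}{8r^5}\\
&-\frac{2-\beta}{3r^3}-\frac{2\beta(1+r-s)}r-(1-\beta)D
\equiv N_0+N_1\beta+N_2\beta^2+N_3\beta^3 .
\end{align*}
The values and derivatives at $r=s=1$ are as follows.
\[
\begin{array}{c|cccccc}
F&F&F_r&F_s&F_{rr}&F_{rs}&F_{ss}\\ \hline
h/r&0&1&-1&-1&1&-1\\
h^2/r&0&0&0&2&-2&2\\
hr&0&1&-1&3&-1&-1\\
y^2/r&3/4&1/4&1&-3/2&1&-1\\
y^2/r^3&3/4&-5/4&1&2&-1&-1\\
hy^2/r^3&0&3/4&-3/4&-7/4&9/4&-11/4\\
y^4/r^5&9/16&-21/16&3/2&19/8&-5/2&1/2\\
D&5/8&1/4&13/8&1/4&-19/4&-3\\ \hline
N_0&-191/48&35/16&-5/4&-151/8&65/8&27/8\\
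N_1&449/96&-243/32&49/4&169/16&-73/8&-29/8\\
N_2&193/32&-53/32&-75/16&143/16&45/16&-15/16\\
N_3&-389/128&289/128&25/16&-327/64&-31/16&-13/16
\end{array}
\]
One has $(\Sigma N)_r=N_r(\beta)+N_s(\alpha)$, and likewise for the other
derivatives. For the exchange-symmetric functions this gives
\[
\begin{array}{c|cc}
F&F_r&F_{rr}\\ \hline
u_1&\frac34-\frac78\beta&-1+\frac52\beta\\
w_1&\frac34+\frac98\beta&-\frac92\beta\\ \hline
\Sigma N&\frac{161}{16}-\frac{485}{32}\beta-\frac{53}{32}\beta^2+\frac{89}{128}\beta^3
&-\frac{167}8+\frac{37}2\beta+\frac{89}{16}\beta^2-\frac{275}{64}\beta^3\\
T_1&-\frac{17}4+\frac{29}8\beta+\frac{13}8\beta^2-\frac78\beta^3
&\frac{35}4-\frac{65}4\beta+\frac72\beta^2+\frac52\beta^3\\
T_2&\beta-2\beta^2+\beta^3&4\beta-2\beta^2-2\beta^3\\
T_3&\frac{29}4-\frac{13}4\beta-2\beta^2+\beta^3
&\frac{29}4-\frac{13}4\beta-2\beta^2+\beta^3\\
T_4&2-6\beta+6\beta^2-4\beta^3&-6+12\beta-12\beta^2+8\beta^3\\
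T_5&-2&\frac{44}3\\ \hline
w_2&\frac{209}{16}-\frac{633}{32}\beta+\frac{63}{32}\beta^2-\frac{279}{128}\beta^3
&\frac{91}{24}+15\beta-\frac{111}{16}\beta^2+\frac{333}{64}\beta^3
\end{array}
\]
and
\[
\begin{array}{c|cc}
F&F&F_{rs}\\ \hline
u_1&-\frac78&-\frac12\\
w_1&\frac18-\frac12\nu&\frac32\\ \hline
\Sigma N&-\frac{37}{128}-\frac{377}{128}\nu&8+\frac3{16}\nu\\
T_1&\frac78(1+\nu)&\frac{15}2\nu\\
T_2&3-\nu&-6\nu\\
T_3&\frac{13}8+\frac{11}8\nu-\frac12\nu^2&0\\
T_4&0&2\\
T_5&-2&-\frac{10}3\\ \hline
w_2&\frac{411}{128}-\frac{217}{128}\nu-\frac12\nu^2&\frac{20}3+\frac{27}{16}\nu
\end{array}
\]
The third derivatives $u_{1,rrr}=9-12\beta$ and $u_{1,rrs}=-2+\frac32\beta$ lead
to
\[
w_{1,rrr}=-3+6\beta,\qquad w_{1,rrs}=\tfrac32\beta .
\]
Derivatives of these symmetric functions with $r$ and $s$ interchanged follow on
replacing $\beta$ with $\alpha$. In Secs.~III and VI we also use
\begin{gather*}
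r_1+s_1=-\tfrac18(5-6\nu),\qquad r_1-s_1=\tfrac58\Delta,\qquad
r_1s_1=\tfrac1{64}\nu(10+9\nu),\\
\alpha r_1+\beta s_1=-\tfrac78\nu,\qquad
\alpha r_1^2+\beta s_1^2=\tfrac1{64}\nu(25-51\nu),\\
r_2+s_2=-\tfrac{43}{384}-\tfrac{149}{16}\nu+\tfrac{39}{64}\nu^2,\qquad
r_2-s_2=\Delta\left(\tfrac{43}{384}-\tfrac3{64}\nu\right).
\end{gather*}

\section{The Coriolis coefficient}

From Eq.~(2.1), $A_i=e^{2\e V}k_i-4\e V_i+\e^2C_i$, with
$C_i=4\hat W_{ij}k_j-8\hat R_i$. Let ${\cal D}=x\partial_x+y\partial_y$, and let
curl denote the planar curl. Then
\begin{equation}
{\cal F}=2\Omega e^{2\e V}(1+\e{\cal D}V)-4\e\,{\rm curl}\,V_i
+\e^2\,{\rm curl}\,C_i .
\tag{C1}
\end{equation}
At $L_4$ we have $U=1+\frac78\nu\e$ and
\[
q\equiv-\partial_xd=\frac{x+\beta}{r^3}+\frac{\alpha-x}{s^3}
=1+\frac{15-18\nu}{16}\e .
\]
Moreover, ${\cal D}U=-U+\nu q$ and
${\cal D}u_1=\Sigma(1-\frac12\beta)u_{1,r}=\frac{11}{16}-\frac78\nu$. With
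Eq.~(A2), these relations give, through order $\e$,
\begin{align*}
{\cal D}V&=\nu-1+\nu\left(\tfrac34-2\nu\right)\e,\\
{\rm curl}\,V_i&=\Omega\nu\left[q
+\e\Sigma\left(\tfrac14-\tfrac38\beta-\tfrac1{16}\beta^2\right)\right]
=\Omega\nu[1+(1-\nu)\e].
\end{align*}
By Eqs.~(A3) and (A4), in the plane
\begin{gather*}
{\bf C}=4\nu\left(y\,\Sigma\frac\beta r,\;2d\right)
-\Sigma\frac{\alpha^2{\bf k}_A}{r^2}+4\nu{\bf M},\\
M_x=\frac yS\left[\frac4{rs}+\Sigma\frac{1+r-s}{2r}\right],\qquad
M_y=\frac{2h}S+\frac{y^2d}{S^2}.
\end{gather*}
At $r=s=1$ the first term has curl $-9\nu$, and the second is curl-free. For the
third, $\partial_xM_y=\frac7{12}$ and $\partial_yM_x=-\frac{17}{12}$. Hence
${\rm curl}\,C_i=-\nu$, and Eq.~(C1) becomes
\[
{\cal F}=2\Omega\left[1+(1-\nu)\e+\tfrac14\nu\e^2\right].
\]

\end{document}
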